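\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\G{\Gamma}
\newcommand\si{\sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Lax pair for every algebraic integrable system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lax equation with a spectral parameter leads to linear motion on abelian
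varieties. We prove the converse. The equations of motion of any algebraically
completely integrable system are equivalent to a Lax equation whose matrices
are polynomial in the spectral parameter and in the phase variables. The
spectral curve is irreducible, and the eigenvector map embeds the general
Liouville torus in its Jacobian. If the system has algebraic Darboux
coordinates, as on cotangent bundles and on regular coadjoint orbits, it is
moreover birational to a symplectic subsystem of Beauville's system of
polynomial matrices, with flows of Adler--Kostant--Symes type. An example shows
that the second result fails without a hypothesis on the symplectic form.
\end{abstract}

\maketitle

\section*{Introduction}

Kowalewski's top was solved in theta functions in 1889. It took another century
to find Lax pairs with a spectral parameter for it \cite{HH}, \cite{AvM2},
\cite{Fa}, \cite{BRS}. The curve of \cite{BRS} is not Kowalewski's, and
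Lepr\'evost and Markushevich \cite{LM} showed that, for zero area constant, the
two Jacobians are linked by a Richelot isogeny. Behind this example lies the
problem of comparing two notions of integrability. A system may be
\emph{algebraically completely integrable} (a.c.i.), which means that its flows
are linear on abelian varieties. Or it may be given by a Lax equation with a
spectral parameter. There is a general theory leading from a Lax equation to
linear flows on the Jacobian of the spectral curve \cite{AvM1}, \cite{Gr},
\cite{RS}, \cite{Be}. In the other direction, Lax pairs have been found one
system at a time.

To our knowledge, the converse was known only in special situations. Fairbanks
\cite{Fa} and Vanhaecke \cite{Va} obtain Lax equations for certain systems
already linearized on Jacobians. Nakamura and Rains \cite{NR} ask whether a Lax
pair can be constructed from a given integrable system, and they recover the
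genus two spectral curves of the autonomous four-dimensional Painlev\'e-type
systems from the divisors at infinity. Hurtubise \cite{Hu} and
Hurtubise--Markman \cite{HM} relate families of Jacobians and of Prym varieties
to algebraic surfaces, under a condition on the rank of a 2-form. For one
abelian variety, without a phase space, the situation is classical: it embeds
in a Jacobian, and linear flows on Jacobians have a matrix description; see
\cite{LiM} for Prym varieties. Finally, action-angle variables give local Lax
pairs without a spectral parameter \cite{BV}.

In this paper we prove the converse for all a.c.i.\ systems, with no restriction
on the dimension, the polarization or the Poisson structure (Theorem~1). The Lax
matrices are polynomial on the whole phase space, and the Lax equation is
equivalent to the equations of motion, singular fibers included. The spectral
curve is irreducible. Its Jacobian contains the general Liouville torus itself,
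and not only an isogenous copy.

We then take the symplectic form into account. Suppose that it can be written as
$\sum dp_i\wedge dq_i$ with algebraic functions $p_i,q_i$. This is so for every
system on a cotangent bundle or on a regular coadjoint orbit. We show that the
system is then birational to a subsystem of Beauville's system \cite{Be}, that
is, of a meromorphic Hitchin system on $\PP^1$ (Theorem~2). The Lax matrix stays
in one coadjoint orbit, the form of the orbit pulls back to the given symplectic
form, and the flows are the standard ones. In this sense Beauville's system is
universal for the algebraic integrable systems of classical mechanics. The
spectral curve is obtained by restricting $\sum p_i\,dq_i$ to a straight line in
the configuration space.

Both results are existence theorems. They take the tori as input, and the
matrices which they produce are far from minimal in size.

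In Section 1, we fix the definitions and embed the generic torus in the Picard
variety of a curve, without extending the field of first integrals.

In Section 2, we construct the polynomial Lax pair. The main tool is Lindel's
theorem on projective modules.

In Section 3, we pass from Darboux coordinates to a plane curve which carries
the symplectic form. We use Mumford's evaluation of 2-forms on zero-cycles
\cite{Mu1}.

In Section 4, we map the system to Beauville's. The comparison of the symplectic
forms is a residue computation modelled on those of Adams--Harnad--Hurtubise
\cite{AHH} and Krichever--Phong \cite{KP}.

In Section 5, we verify the Darboux hypothesis for mechanical systems and show
that it cannot be omitted.

\section{Algebraic integrable systems}

Let $M$ be a smooth irreducible complex affine variety with a Poisson structure
of generic rank $2g>0$. Put $R=\CC[M]$ and $F=\CC(M)$. Let $H_1,\dots,H_s\in R$,
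where $s=\dim M-g$, be algebraically independent functions in involution, and
let $X_1,\dots,X_s$ be their Hamiltonian vector fields. These fields span the
tangent space to the fiber of $H=(H_1,\dots,H_s)$ at a general point. As in
\cite{AMV}, the system is called a.c.i.\ if each connected component of a
general fiber of $H$ is a Zariski open subset of an abelian variety, on which
the $X_i$ are translation invariant.

Let $K$ be the algebraic closure of $\CC(H)$ in $F$. It is the common kernel of
the $X_i$ in $F$, so it is the field of first integrals. Let $k$ be an algebraic
closure of $K$. The ring $R_K=R\otimes_{\CC[H]}\CC(H)$ is normal and hence
contains $K$. The variety $U=\Spec R_K$ is smooth and geometrically irreducible
over $K$, with function field $F$. As a scheme with vector fields, $U_k$ is
isomorphic to a component of a very general fiber of $H$. So it is open in an
abelian variety. Birational maps of abelian varieties are biregular, and
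therefore this compactification descends to $K$. We obtain
$$U\subset T,$$
where $T$ is a torsor under an abelian variety $A$ over $K$, and the $X_i$ are
invariant on $T$. We call $T$ the \emph{generic Liouville torus}. It need not
have a $K$-point. Statements about $T$ specialize to the general complex tori of
the system.

A \emph{Lax pair} consists of matrices $L,B_1,\dots,B_s\in\Mat_n(F[\la])$ such
that
\begin{equation}\label{lax}
X_iL=[L,B_i],\qquad i=1,\dots,s.
\end{equation}
The coefficients of $\det(\mu-L(\la))$ then belong to $K$. If this polynomial
has no multiple factor, let $\G$ be the non-singular compactification of the
spectral curve $\det(\mu-L(\la))=0$. For general $x\in T$, the eigenvectors of
$L(x,\la)$ span a line subbundle of the trivial bundle on $\G$. Its class
defines a rational map from $T$ to $\Pic\G$, which extends to a morphism, the
\emph{eigenvector map}. Like any morphism of abelian varieties, it is a
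homomorphism up to translation, so it sends the flows to linear flows. We call
the Lax pair \emph{faithful} if $\det(\mu-L)$ has no multiple factor and the
eigenvector map is a closed embedding.

Some requirement of this kind is essential. For any vector field $X$ and any
function $f$, the matrices
$L=\left(\begin{smallmatrix}1&f\\0&0\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}0&Xf\\0&0\end{smallmatrix}\right)$ satisfy
$XL=[L,B]$.

We will use two standard facts in characteristic zero.
\begin{itemize}
\item[(L)] Let $\G$ be a smooth curve which is a complete intersection of very
ample divisors in a smooth connected projective variety $Y$. Then $\G$ is
connected and $\Pic^0Y\to\Pic^0\G$ is a closed embedding. This follows from
Lefschetz's theorem that $H_1(\G,\mathbb Z)\to H_1(Y,\mathbb Z)$ is onto.
\item[(R)] If a covering of curves is totally ramified at some point, the
pull-back map on $\Pic^0$ is injective \cite[Proposition 1.7]{LiM}.
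\end{itemize}

\begin{prop}\label{curve}
There are a smooth projective geometrically irreducible curve $\G$ over $K$, a
point $o\in\G(K)$ and a line bundle $\cE$ on $\G\times T$ such that
$\cE|_{o\times U}$ is trivial and $x\mapsto\cE|_{\G\times x}$ is a closed
embedding $T\to\Pic\G$.
\end{prop}

\begin{proof}
Since $U$ is affine, $D_\infty=T\setminus U$ is a divisor. Its stabilizer in $A$
is finite, for otherwise $U$ would contain a complete curve. So $D_\infty$ is
ample \cite[\S6]{Mu2}. Consider the scheme of effective divisors on $T$, and let
$Y$ be its connected component containing the $K$-point $o=[D_\infty]$. Let
$\mathcal D\subset Y\times T$ be the universal divisor.

Over $k$, identify $T$ with $A$. Ample line bundles on $A$ have no higher
cohomology, so $D\mapsto\cO(D-D_\infty)$ makes $Y_k$ a projective bundle over
the dual abelian variety $A^\vee$. In particular $Y$ is smooth and projective.
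By the see-saw principle, $\cO(\mathcal D)$ is the pull-back of the Poincar\'e
bundle, up to line bundles coming from the two factors. Hence
$x\mapsto\cO(\mathcal D)|_{Y\times x}$ is, up to translation, the isomorphism
$A\simeq\Pic^0A^\vee\simeq\Pic^0Y_k$.

By Bertini's theorem there is a smooth complete intersection curve
$\G\subset Y$ which is defined over $K$ and passes through $o$. Put
$\cE=\cO(\mathcal D)|_{\G\times T}$. Then $\cE|_{o\times U}=\cO(D_\infty)|_U$ is
trivial, and the other assertion follows from (L).
\end{proof}

\section{A polynomial Lax pair}

Take $\G,o,\cE$ as in Proposition \ref{curve}. By the Riemann--Roch theorem
there is a non-constant $\la\in K(\G)$ whose only zero is $o$. Its degree $n$ is
at least $2$, since $\G$ has positive genus. Let $\G^\circ$ be the affine curve
on which $\la$ is finite, and choose $\mu\in K[\G^\circ]$ with a simple zero at
$o$. As $\la$ is totally ramified at $o$, we have $K(\G)=K(\la,\mu)$ and
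$K[\G^\circ]/(\la)=K[\mu]/(\mu^n)$. Put
$$S=K[\G^\circ]\otimes_KR_K,\qquad E=H^0(\G^\circ\times U,\cE).$$
The module $E$ is invertible over $S$, and hence projective of rank $n$ over
$R_K[\la]$.

The quotient $E/\la E$ is an invertible module over $R_K[\mu]/(\mu^n)$. It is
free modulo the nilpotent element $\mu$, because $\cE|_{o\times U}$ is trivial.
So it has a generator $\varepsilon$, and
$\varepsilon,\mu\varepsilon,\dots,\mu^{n-1}\varepsilon$ is a basis of $E/\la E$
over $R_K$. Lindel's theorem \cite{Li} states that if $R'$ is a regular algebra
of finite type over a field, then every finitely generated projective
$R'[\la]$-module is extended from $R'$. Thus $E\simeq(E/\la E)[\la]$, and our
basis lifts to a basis $\psi=(\psi_1,\dots,\psi_n)^t$ of $E$ over $R_K[\la]$.

Let $X_i$ act on $S$ through the factor $R_K$. Since $E$ is a direct summand of
a free $S$-module, there are additive maps $\nabla_i:E\to E$ with
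$\nabla_i(a\phi)=X_i(a)\phi+a\nabla_i\phi$ for $a\in S$ and $\phi\in E$. They
commute with $\la$ and $\mu$. Subtracting an element of $S$ from $\nabla_i$, we
can assume that $\nabla_i\varepsilon=0$ in $E/\la E$. Define
$L,B_i\in\Mat_n(R_K[\la])$ by
$$\mu\psi=L\psi,\qquad\nabla_i\psi=-B_i\psi.$$
Applying $\nabla_i$ to the first relation gives \eqref{lax}. By the choice of
the basis,
\begin{equation}\label{zero}
L(0)=E_{12}+E_{23}+\dots+E_{n-1,n},\qquad B_i(0)=0,
\end{equation}
where the $E_{ab}$ are the matrix units. This normalization allows us to get rid
of all denominators.

\begin{theo}
Every a.c.i.\ system has a Lax pair with the following properties.
\begin{itemize}
\item[(a)] The entries of $L$ and of the $B_i$ belong to $\CC[M][\la]$, and
$x\mapsto L(x,\cdot)$ is a closed embedding of $M$ in a space of polynomial
matrices.
\item[(b)] The spectral curve is geometrically irreducible, and $H_1,\dots,H_s$
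are among the coefficients of $\frac1n\Tr L(\la)$.
\item[(c)] The Lax pair is faithful.
\end{itemize}
\end{theo}

\begin{proof}
We modify the above matrices three times.

First choose a non-zero $f\in\CC[H]$ which is a common denominator of all their
coefficients, and substitute $f\la$ for $\la$. By \eqref{zero}, the new matrices
have entries in $R[\la]$. They still satisfy \eqref{lax}, because $X_if=0$.

Next add to $L$ the scalar matrix $\la^e\sum_{i=1}^sH_i\la^i$, where
$e\ge\deg L$. This preserves \eqref{lax} and puts the $H_i$ in the trace.

Finally, let $x_1,\dots,x_N$ generate the algebra $R$, and take $e'>\deg L$. Put
$u=\sum_lx_l\la^{le'}$ and $G=1+uE_{21}$. Replace $L$ by $GLG^{-1}$ and $B_i$ by
$GB_iG^{-1}-X_i(G)G^{-1}$. Again \eqref{lax} is preserved. The upper left entry
of the new $L$ is $L_{11}-uL_{12}$. Since $L_{12}(0)=1$, its coefficient of
$\la^{le'}$ is $-x_l$. This proves (a).

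These operations amount to dividing the function $\la$ by an element of $K$,
adding a polynomial in $\la$ to $\mu$, and changing the basis $\psi$. So we
still have $K(\G)=K(\la,\mu)$, and $\det(\mu-L)$ is the minimal polynomial of
$\mu$ over $K(\la)$. This proves (b).

The sections $\psi_1,\dots,\psi_n$ generate $\cE$ on $\G^\circ\times U$, and
$\psi$ is an eigenvector of $L$. Hence the eigenvector bundle at the generic
point $\xi$ of $T$ is $\cE_\xi^{-1}(\Delta)$, where the divisor $\Delta$ is
supported at the poles of $\la$. As $K$ is algebraically closed in $F$, the
divisor $\Delta$ is defined over $K$. So the eigenvector map is
$x\mapsto\cE_x^{-1}(\Delta)$, which is a closed embedding by Proposition
\ref{curve}.
\end{proof}

\begin{cor}
A holomorphic path $x(t)$ in $M$ is a trajectory of $X_i$ if and only if
$\frac d{dt}L(x(t),\la)=[L(x(t),\la),B_i(x(t),\la)]$.
\end{cor}

Indeed, the differential of $x\mapsto L(x,\cdot)$ is injective at every point of
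$M$. Note also that no field extension was made in the construction. If the
system is defined over $\mathbb R$ or over $\mathbb Q$, the same proof gives a
Lax pair over that field.

\section{Darboux coordinates and plane curves}

From now on $M$ is symplectic, with form $\om$, so that $s=g$. For a Poisson
variety, what follows applies to the general symplectic leaves. Fix an algebraic
closure $\FF$ of $F$ containing $k$, and let $\xi\in T(\FF)$ be the generic
point. We say that the system has \emph{algebraic Darboux coordinates} if
\begin{equation}\label{darboux}
\om=\sum_{i=1}^gdp_i\wedge dq_i\qquad\text{with }p_i,q_i\in\FF.
\end{equation}

The word \emph{constant} will always mean a complex number. Differential forms
on varieties over $k$ will be \emph{absolute}, that is, relative to $\CC$. In
geometric terms, they are forms on the total space of a family, and the first
integrals are differentiated too. If $\si$ is a regular 2-form on a smooth
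$k$-variety and $D=\sum n_PP$ is a zero-cycle of $\FF$-points, we put
$$\si(D)=\sum n_PP^*\si\in\Om^2_{\FF/\CC}.$$
For a covering of curves $\rho$ we have $(\rho^*\si)(D')=\si(\rho_*D')$, and so
$(\rho^*\si)(\rho^*D)=(\deg\rho)\,\si(D)$.

\begin{lem}\label{forms}
\begin{itemize}
\item[(i)] On a smooth projective curve, $\si(D)$ depends only on the linear
equivalence class of $D$.
\item[(ii)] The form $\om$ is regular on $T$.
\item[(iii)] Let $0\in T(k)$ be a point with $\om(0)=0$, and take it as the
origin of $T$. Then $\om(x+x')=\om(x)+\om(x')$ for all $x,x'\in T(\FF)$, the sum
on the left being the group law.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is Mumford's argument \cite{Mu1}. For a non-constant function $h$ on
the curve, the trace $h_*\si$ is a regular 2-form on $\PP^1_\FF$, whose value at
a point $a$ is $\si(h^*a)$. Every regular 2-form on $\PP^1_\FF$ comes from
$\Om^2_{\FF/\CC}$, so this value does not depend on $a$.

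(ii) Suppose that $\om$ has a pole along a prime divisor of $T$. Some $X_i$ is
transversal to that divisor at its generic point. The Lie derivative of $\om$
along $X_i$ then has a pole of higher order. But this derivative is zero.

(iii) On $Z=T_k\times T_k$ consider
$\eta=\mathrm{sum}^*\om-\mathrm{pr}_1^*\om-\mathrm{pr}_2^*\om$. The sheaf
$\Om^2_{Z/\CC}$ has a filtration with successive quotients $\Om^2_{Z/k}$,
$\Om^1_{k/\CC}\otimes\Om^1_{Z/k}$ and $\Om^2_{k/\CC}\otimes\cO_Z$. The image of
$\eta$ in the first is zero, because the tori are Lagrangian. Its image in the
second is zero, because regular 1-forms on an abelian variety are additive. So
$\eta\in\Om^2_{k/\CC}$. Evaluating at $(0,0)$, we get $\eta=0$.
\end{proof}

Once such an origin is chosen, we identify $T_k$ with $A_k$. A \emph{spectral
datum} $(\G,\la,\mu,j)$ consists of a smooth irreducible projective curve $\G$
over $k$, functions $\la,\mu\in k(\G)$ with $\la\notin k$, and an injective
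homomorphism $j:A_k\to\Pic^0\G$, such that
\begin{equation}\label{datum}
\si=d\mu\wedge d\la\ \text{ is regular on }\G,\qquad\si(j(\xi))=\om.
\end{equation}

\begin{prop}\label{exist}
If the system has algebraic Darboux coordinates, then $T$ has an origin as in
Lemma \ref{forms}(iii), and there is a spectral datum.
\end{prop}

\begin{proof}
Let $W$ be a smooth $k$-variety whose function field is generated by $k$, $F$
and the $p_i,q_i$. After shrinking $W$, the $p_i,q_i$ are regular and the
natural map $\pi:W\to T_k$ is \'etale. The $dH_i$ span a Lagrangian subspace of
the cotangent space, and a Lagrangian subspace is transversal to one of the
$2^g$ coordinate Lagrangian subspaces \cite[\S41]{Ar}. So, after replacing some
of the pairs $(q_i,p_i)$ by $(p_i,-q_i)$ and shrinking $W$ again, the map
$q:W\to\mathbb A^g_k$ is \'etale.

The constant points are Zariski dense in $\mathbb A^g_k$. Hence there is
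$w_0\in W(k)$ with $q(w_0)=q^0\in\CC^g$. By \eqref{darboux},
$\om(\pi(w_0))=0$. We take $\pi(w_0)$ as the origin.

The differentials of $q$ and $\pi$ at $w_0$ identify $k^g$ with the Lie algebra
of $A_k$. There are countably many proper abelian subvarieties in $A_k$, and the
Lie algebra of each meets $\CC^g$ in a proper complex subspace. Choose a
non-zero $v\in\CC^g$ outside all these subspaces. Consider the inverse image in
$W$ of the line $q=q^0+zv$. Let $\G_1$ be the smooth projective model of its
component through $w_0$, and let $\iota:\G_1\to A_k$ be induced by $\pi$. Since
$q^0$ and $v$ are constant,
$$\si_1:=\iota^*\om=dy_1\wedge dz,\qquad\text{where }y_1=\sum v_ip_i.$$
This form is regular on $\G_1$ by Lemma \ref{forms}(ii).

By the choice of $v$, the curve $\iota(\G_1)$ generates $A_k$, so
$\iota_*:\Pic^0\G_1\to A_k$ is onto. By Poincar\'e's reducibility theorem there
is a homomorphism $j_1:A_k\to\Pic^0\G_1$ such that $\iota_*j_1$ is the
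multiplication by an integer $e>0$. Lemma \ref{forms}(iii) gives
$$\si_1(j_1(\xi))=\om(\iota_*j_1(\xi))=e\,\om.$$

It remains to deal with the kernel of $j_1$. Proposition \ref{curve} provides a
curve $\G_2$ and an injective homomorphism $j_2:A_k\to\Pic^0\G_2$. Let
$\G_0\subset\G_1\times\G_2$ be a smooth member of a very ample system
$|\mathcal L_1\boxtimes\mathcal L_2|$, with projections $r_1,r_2$. By (L), the
homomorphism $j_0=r_1^*j_1+r_2^*j_2$ is injective. The map $r_{1*}r_2^*$ sends
every point of $\G_2$ to the class of $\mathcal L_1$, so it vanishes on
$\Pic^0\G_2$. Therefore
$$(r_1^*\si_1)(j_0(\xi))=\si_1(r_{1*}j_0(\xi))=e(\deg r_1)\,\om.$$
With $y=y_1/(e\deg r_1)$, the quadruple $(\G_0,z,y,j_0)$ is a spectral datum.
\end{proof}

The functions $z,y$ need not generate the function field of $\G_0$, and we have
no control over their poles. Two further coverings remedy this.

\begin{prop}\label{normal}
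There are a finite extension $K'\subset k$ of $K$ and a spectral datum
$(\G,\la,\mu,j)$, defined over $K'$ together with the origin of $T$, which has
the following properties. Here $n=\deg\la$.
\begin{enumerate}
\item We have $k(\G)=k(\la,\mu)$, and $\mu$ is regular wherever $\la$ is. So the
minimal polynomial of $\mu$ over $k(\la)$ is a polynomial
$\chi\in K'[\la,\mu]$, monic of degree $n$ in $\mu$.
\item The function $\la$ has $n$ simple poles $\infty_1,\dots,\infty_n$, all
rational over $K'$. At $\infty_a$ we have $\mu=\La_a(\la)+O(\la^{-2})$, where
$\La_a\in\la^{-1}\CC[\la]$ has constant coefficients. Moreover
$\si(\infty_a)=0$.
\item There is a divisor $D_0$ over $K'$ with $\si(D_0)=\frac12\si(\Ram)$, where
$\Ram$ is the ramification divisor of $\la$.
\item Every automorphism of $k$ over $\CC$ which fixes the coefficients of
$\chi$ is the identity on $K'$.
\end{enumerate}
\end{prop}

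\begin{proof}
We start from the datum $(\G_0,z,y,j_0)$ of Proposition \ref{exist}. Let $n_0$
be the degree of $z$, and let $\Tr_0$ be the trace from $k(\G_0)$ to $k(z)$.

\emph{The double covering.} Let $h_1,\dots,h_b$ generate the field $K$ over
$\CC$. Choose a primitive element $\nu_1$ of $k(\G_0)/k(z)$ which is integral
over $k[z]$. Take $e$ so large that $\nu_1/z^e$ vanishes at the poles of $z$,
and put
$$\nu=\nu_1+z^e(z^b+h_1z^{b-1}+\dots+h_b).$$
The $n_0$ conjugates of $\nu$ over $k(z)$ are distinct and have the same leading
term at infinity. So they and their negatives are $2n_0$ distinct elements. The
polynomial $Q=\Tr_0\nu^2$ satisfies
\begin{equation}\label{Q}
Q(z)=n_0z^{2e}(z^b+h_1z^{b-1}+\dots+h_b)^2+(\text{terms of degree}<2e+b).
\end{equation}

Choose a square-free $f\in\CC[z]$ of large even degree, greater than $\deg Q$.
We require that its roots avoid the branch values of $z$, and also the values of
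$z$ at the poles of $y$ and at the zeros of $\nu$. Let $\widetilde\G$ be the
double covering $w^2=f(z)$ of $\G_0$. It is ramified, hence irreducible. The
form $dz/w$ is regular on the constant curve $w^2=f(z)$ and vanishes to order
$\frac12\deg f-2$ at infinity. So, for $\deg f$ large, $\nu/w$ vanishes at the
poles of $z$, and the form
\begin{equation}\label{odd}
d(u\nu/w)\wedge dz=d(u\nu)\wedge\frac{dz}w
\end{equation}
is regular on $\widetilde\G$ for every $u\in k$. This form is odd under
$w\mapsto-w$, so it vanishes on all divisors pulled back from $\G_0$.

Choose $c\in\CC^*$ such that $z+cy/2$ has a pole at each pole of $z$ and of $y$.
Let $m$ be a positive common multiple of the orders of its poles on
$\widetilde\G$. For $t\in k^*$ put
$$y_t=\frac y2+t^m\frac\nu w,\qquad z_t=z+cy_t.$$
We have $dy_t\wedge dz_t=dy_t\wedge dz$. By what was said about \eqref{odd} and
by (R), the functions $z_t,y_t$ and the pull-back of $j_0$ form a spectral datum
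on $\widetilde\G$.

The poles of $z_t$ are those of $z+cy/2$, with the same leading terms, together
with simple poles at the zeros of $w$. They include all the poles of $y_t$.
Their orders do not depend on $t$ and divide $m$. Fix a local parameter at each
pole $P$. Then the leading coefficient of $z_t$ at $P$ is $a_P$ or $t^ma_P$,
where $a_P\in k^*$ does not depend on $t$.

\emph{The field $K'$.} Choose a divisor $\kappa$ on $\widetilde\G$ such that
$2\kappa$ is canonical. Let $K'$ be a finite extension of $K$ which contains
$m$-th roots of the $a_P$, and over which the origin, $\G_0$, $z$, $y$, $j_0$,
$\nu$, $\kappa$, the points $P$ and their local parameters are defined. None of
this involves $t$. Now take for $t$ the sum of a primitive element of $K'/K$ and
a general constant. Then $K'=K(t^{2m})$. Moreover the $2n_0$ conjugates of $y_t$
over $k(z)$ are distinct, since this excludes only finitely many values of $t$.
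So $k(\widetilde\G)=k(z,y_t)=k(z_t,y_t)$.

\emph{The cyclic covering.} Choose $c'\in\CC$ which is not a branch value of
$z_t$. Define $\rho:\G\to\widetilde\G$ and the function $\mu$ by
$$\la^m=z_t-c',\qquad\mu=\la^{m-1}y_t.$$
This covering is totally ramified at the zeros of $z_t-c'$. So $\G$ is
irreducible and $\rho^*$ is injective. As
$d\mu\wedge d\la=\frac1m\rho^*(dy_t\wedge dz_t)$, pulling back gives a spectral
datum $(\G,\la,\mu,j)$ over $K'$. Property (1) is clear.

Let $P$ be a pole of $z_t$, of order $m_P$, with local parameter $\zeta$. By
Hensel's lemma, $z_t-c'=u^m\zeta^{-m_P}$ for a unit $u\in K'[[\zeta]]$. Since
$m_P$ divides $m$, there are $m_P$ points of $\G$ over $P$. They are rational
over $K'$, and $\la$ has a simple pole at each. At such a point write
$\mu=\sum c_l\la^l$ with $c_l\in K'$. Then
$$\si=\sum_l\la^l\,dc_l\wedge d\la=-\sum_l\la^{l+2}\,dc_l\wedge d(1/\la).$$
Regularity of $\si$ means that $dc_l=0$, that is $c_l\in\CC$, for all $l\ge-1$.
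What remains is a regular 1-form times $d(1/\la)$, so it pulls back to zero at
the point. This proves (2).

By the Hurwitz formula, $\Ram$ is linearly equivalent to $2\rho^*\kappa$ plus a
divisor supported at the zeros and poles of $\la$. We have just seen that $\si$
vanishes on the poles. It vanishes on the zeros because $\mu$ is regular there.
So (3) holds with $D_0=\rho^*\kappa$, by Lemma \ref{forms}(i).

Finally let $\tau$ be an automorphism as in (4). The functions $z$ and $y_t$ are
rational functions of $\la,\mu$ with constant coefficients. Hence $\tau$ fixes
the minimal polynomial of $y_t$ over $k(z)$. In particular it fixes the trace of
$y_t^2$ over $k(z)$, which is
$$\tfrac12\Tr_0y^2+2t^{2m}Q(z)/f(z).$$
The first term is regular at the roots of $f$. Taking residues, we see that
$\tau$ fixes the values of $t^{2m}Q$ at these roots. They are constants, and
there are more than $\deg Q$ of them, so $\tau$ fixes the polynomial $t^{2m}Q$.
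By \eqref{Q}, it fixes $t^{2m}$ and $h_1,\dots,h_b$. These elements generate
$K'$.
\end{proof}

\section{Beauville's system}

Write $[\,\cdot\,]_{-1}$ for the coefficient of $\la^{-1}$ in a Laurent series
at $\la=\infty$, and $(\,\cdot\,)_+$ for its polynomial part. The pairing
$[\Tr(ab)]_{-1}$ identifies the space of matrix Laurent series modulo
$O(\la^{-2})$ with the dual of the Lie algebra of $\GL_n(\CC[[\la^{-1}]])$. Let
$\La$ be a diagonal matrix with entries in $\la^{-1}\CC[\la]$. Its coadjoint
orbit $\cO_\La$ is finite-dimensional and consists of the classes of the
matrices $\Psi\La\Psi^{-1}$ with $\Psi\in\GL_n(\CC[[\la^{-1}]])$. We normalize
the Kirillov--Kostant form $\Om$ on $\cO_\La$ so that its pull-back to the group
is
\begin{equation}\label{kk}
d\,[\Tr(\La\Psi^{-1}d\Psi)]_{-1}.
\end{equation}

The moment map for conjugation by $\GL_n(\CC)$ is the coefficient of $\la^{-1}$.
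Its zero level $\cM_\La\subset\cO_\La$ consists of the polynomial matrices in
the orbit. Beauville's system \cite{Be}, restricted to this orbit, is the
reduced space $\cM_\La/\GL_n$; see also \cite{DM}. Its Hamiltonians are the
spectral invariants. Up to conjugation, its flows have the
Adler--Kostant--Symes form $\dot L=[L,\Phi(\la,L)_+]$. We will work on $\cM_\La$
itself, so the singularities of the quotient play no role.

Take a spectral datum as in Proposition \ref{normal}. Put
$\La=\diag(\La_1,\dots,\La_n)$ and $F'=K'F=K'\otimes_KF$. Since $\G$ has
$K'$-points, the class $j(\xi)$ is represented by a divisor over $F'$.

Among the classes $D_0+j(\xi)+\sum m_a\infty_a$ with $h^0=0$, let $D_1$ have
maximal degree. Each $D_1+\infty_a$ then has a non-zero section. These $n$
sections of $D_1+\la^*\infty$ are linearly independent, as one sees by
evaluating them at the $\infty_a$. Write $\la_*\cO(D_1)=\bigoplus\cO(d_a)$. All
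the $d_a$ are negative and $h^0(\bigoplus\cO(d_a+1))\ge n$, so all are equal to
$-1$. Choose a divisor $D\sim D_1+\la^*\infty$ over $F'$ which avoids the
$\infty_a$. Then $\la_*\cO(D)$ is trivial, and by \eqref{datum} and Proposition
\ref{normal},
\begin{equation}\label{sigmaD}
\si(D)-\tfrac12\si(\Ram)=\om.
\end{equation}

Let $\psi$ be a column of functions forming a basis of $H^0(\cO(D))$ over $F'$.
It trivializes $\la_*\cO(D)$. Define $L'\in\Mat_n(F'[\la])$ by
$$\mu\psi=L'\psi.$$
Then $\det(\mu-L')=\chi$. The components of $\psi$ generate $\cO(D)$, so the
eigenvector bundle is $\cO(-D)$. Hence the eigenvector map is $-j$ followed by a
translation, and it is a closed embedding.

Let $\Psi$ be the matrix whose columns are the $n$ conjugates of $\psi$ over
$\FF(\la)$, and let $\hat\mu$ be the diagonal matrix of the conjugates of $\mu$.
Thus $L'=\Psi\hat\mu\Psi^{-1}$. Expanding at the points $\infty_a$, we have
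$\Psi\in\GL_n(F'[[\la^{-1}]])$ and $\hat\mu=\La+O(\la^{-2})$. Therefore $L'$ is
an $F'$-point of $\cM_\La$.

\begin{prop}\label{residue}
We have $L'^*\Om=\om$.
\end{prop}

\begin{proof}
Extend the differential of $\FF$ over $\CC$ to a derivation $\delta$ on
algebraic functions of $\la$ by putting $\delta\la=0$. The expression
$$\Theta=\Tr(\hat\mu\,\Psi^{-1}\delta\Psi)$$
does not depend on the order of the conjugates. So it is a rational function of
$\la$ with values in $\Om^1_{\FF/\CC}$. At infinity it equals
$\Tr(\La\Psi^{-1}\delta\Psi)+O(\la^{-2})$. By \eqref{kk},
$L'^*\Om=d[\Theta]_{-1}$. On the other hand, $[\Theta]_{-1}$ is the sum of the
residues of $\Theta\,d\la$ at the finite points $\la=\alpha\in\FF$.

Let $P$ be a point over $\alpha$, with ramification index $e=e_P$ and
multiplicity $n_P$ in $D$. Take a local parameter $\zeta$ at $P$ with
$\zeta^e=\la-\alpha$. The functions $\zeta^{l-n_P}$, $0\le l<e$, form a basis of
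the completed stalk of $\cO(D)$ over $\FF[[\la-\alpha]]$. Hence $\Psi=GV$, where
$G\in\GL_n(\FF[[\la-\alpha]])$ and $V$ is block diagonal, with one block for
each $P$:
$$V_P=\big((\epsilon^a\zeta)^{l-n_P}\big)_{0\le l,a<e},\qquad
\epsilon=\exp(2\pi\sqrt{-1}/e).$$
It follows that
$$\Theta=\Tr(L'\,\delta G\,G^{-1})+\Tr(\hat\mu\,V^{-1}\delta V).$$
The first term is regular at $\alpha$. For the second, note that
$\delta\zeta/\zeta=-d\alpha/(e(\la-\alpha))$, whence
$$\delta V_P=-\frac{d\alpha}{e(\la-\alpha)}\diag(l-n_P)\,V_P.$$
The matrix $V_P$ is the product of a diagonal matrix and a finite Fourier
matrix. So each diagonal entry of $V_P^{-1}\diag(l-n_P)V_P$ is the mean of the
numbers $l-n_P$, which is $\frac{e-1}2-n_P$. The sum of the $e$ branches of
$\mu$ at $P$ takes the value $e\mu(P)$ at $\la=\alpha$. Adding up all the
residues, we obtain
$$[\Theta]_{-1}=\sum_P\Big(n_P-\frac{e_P-1}2\Big)\mu(P)\,d(\la(P)).$$
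The differential of this 1-form is $\si(D)-\frac12\si(\Ram)$, and we conclude by
\eqref{sigmaD}.
\end{proof}

\begin{prop}\label{flow}
For each $i$ there are $\varphi_i\in K'(\G)$ and $B_i'\in\Mat_n(F'[\la])$ such
that $X_iL'=[L',B_i']$ and $B_i'=\Psi\hat\varphi_i\Psi^{-1}+O(1)$ at
$\la=\infty$. Here $\hat\varphi_i$ is the diagonal matrix of the conjugates of
$\varphi_i$.
\end{prop}

\begin{proof}
Let $X=X_i$ act on $F'(\G)$, trivially on $K'(\G)$. If $f_P$ are local equations
of $D$, the principal parts of the functions $Xf_P/f_P$ define a class in
$H^1(\G,\cO)\otimes_{K'}F'$. Up to sign, it is the derivative along $X$ of the
class of $D$. Since $j$ is a homomorphism and $X$ is invariant, this class lies
in $H^1(\G,\cO)$. The complement $\G^\circ$ of the $\infty_a$ is affine, so the
class is also represented by the principal parts at the $\infty_a$ of some
$\varphi\in K'(\G)$. Consequently there is $u\in F'(\G)$ such that $u-Xf_P/f_P$
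is regular at each $P\in\G^\circ$, and $u+\varphi$ is regular at the $\infty_a$.

The operator $X+u$ preserves the sections of $\cO(D)$ over $\G^\circ$. Hence
$X\psi+u\psi=-B'\psi$ with $B'\in\Mat_n(F'[\la])$. Applying $X$ to
$\mu\psi=L'\psi$ gives $XL'=[L',B']$. At infinity,
$B'=-\Psi\hat u\Psi^{-1}-X(\Psi)\Psi^{-1}=\Psi\hat\varphi\Psi^{-1}+O(1)$.
\end{proof}

We can now descend from $F'$ to $F$ and state the result.

\begin{theo}
Suppose that an a.c.i.\ system on a symplectic variety $(M,\om)$ has algebraic
Darboux coordinates. Then there are a constant diagonal matrix $\La(\la)$ and a
matrix $L$ with entries in $\CC(M)[\la]$ having the following properties.
\begin{itemize}
\item[(a)] $L$ maps a dense open subset of $M$ to $\cM_\La$, and $L^*\Om=\om$.
\item[(b)] The equations of motion take the form
$$X_iL=[L,\Phi_i(\la,L)_++C_i],$$
where $\Phi_i\in K[\la,\la^{-1},\mu]$ and the matrix $C_i$ does not depend on
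$\la$.
\item[(c)] The polynomial $\det(\mu-L)$ is irreducible over $K$, its
coefficients generate $K$, and the Lax pair is faithful.
\end{itemize}
In particular, a general point of $M$ is determined by the conjugacy class of
$L$. After a finite extension of the field of first integrals, the spectral
curve can be taken geometrically irreducible.
\end{theo}

\begin{proof}
The last assertion refers to the matrix $L'$ constructed above. Let $r=[K':K]$.
A basis of $K'$ over $K$ defines an embedding of algebras
$\Mat_n(F'[\la])\to\Mat_{nr}(F[\la])$ which commutes with the $X_i$. Let
$L^\natural$ and $B_i^\natural$ be the images of $L'$ and $B_i'$. They satisfy
\eqref{lax}. A matrix $J\in\GL_{nr}(k)$ conjugates $L^\natural$ to the direct
sum of the conjugates $L'^\tau$, where $\tau$ runs over the $K$-embeddings of
$K'$ in $k$.

Since $\La$ is constant and $\om$ is defined over $F$, each $L'^\tau$ lies in
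$\cM_\La$ and pulls $\Om$ back to $\om$. Their direct sum therefore lies in
$\cM_{\La\oplus\dots\oplus\La}$ and pulls $\Om$ back to $r\om$. Conjugation by
$J$ does not change this, although $J$ varies with the point of $M$. Indeed,
replacing $\Psi$ by $J\Psi$ changes the 1-form in \eqref{kk} by
$[\Tr(L^\natural J^{-1}dJ)]_{-1}$, which is zero because $L^\natural$ is
polynomial. So $L=L^\natural/r$ satisfies (a), with
$(\La\oplus\dots\oplus\La)/r$ in place of $\La$. It is enough to check (b) and
(c) for $L^\natural$.

We have $\det(\mu-L^\natural)=\prod_\tau\chi^\tau$. By Proposition
\ref{normal}(4) the factors are distinct, so the product is irreducible over
$K$. An automorphism of $k$ over $\CC$ which fixes the product permutes its
factors. It is thus the composite of an automorphism over $K$ with one fixing
$\chi$, and so it is the identity on $K$. Hence the coefficients of the product
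generate $K$. On each component of the spectral curve the eigenvector map is a
closed embedding. This proves (c).

Irreducibility over $K$ shows that $K'(\G)=K(\la)[\mu]$. So
$\varphi_i=\Phi_i(\la,\mu)$ with $\Phi_i\in K(\la)[\mu]$. By Proposition
\ref{flow}, $B_i^\natural-\Phi_i(\la,L^\natural)$ is bounded at $\la=\infty$.
This remains true if we expand the coefficients of $\Phi_i$ at infinity and
truncate them at a sufficiently high order. We get (b).

Finally, the conjugacy class of $L$ determines the spectral curve, and hence the
torus. It also determines the eigenvector bundle, and hence the point on the
torus.
\end{proof}

\section{Mechanical systems}

Theorem 2 is a birational statement. So it applies to any smooth symplectic
variety, after passing to a dense affine open subset.

\begin{cor}
The conclusions of Theorem 2 hold for every a.c.i.\ system on the cotangent
bundle of a smooth variety, and for every a.c.i.\ system on a coadjoint orbit of
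maximal dimension of a connected complex linear algebraic group.
\end{cor}

\begin{proof}
On $T^*Z$, take for $q_1,\dots,q_g$ a transcendence basis of $\CC(Z)$, and write
the canonical 1-form as $\sum p_i\,dq_i$.

Now let $f\in\mathfrak g^*$ have an orbit of maximal dimension $2g$ under the
group $G$. Such an $f$ has a polarization \cite[1.12.16]{Di}. This is a
subalgebra $\mathfrak h$ which is a maximal isotropic subspace for the form
$f([\,\cdot,\cdot\,])$; it has codimension $g$. The algebraic hull of
$\mathfrak h$ has the same derived algebra, so it is isotropic as well. Hence
$\mathfrak h$ is the Lie algebra of a connected algebraic subgroup $G_0$.

Choose a smooth $g$-dimensional locally closed subvariety $Z\subset G$ which
dominates $G/G_0$, and a transcendence basis $q_1,\dots,q_g$ of $\CC(Z)$. The
map $(v,h)\mapsto vh\cdot f$ from $Z\times G_0$ to the orbit is dominant. Up to
sign, the symplectic form pulls back to the differential of
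$$\langle h\cdot f,v^{-1}dv\rangle+\langle f,h^{-1}dh\rangle.$$
The second term is closed, because $f$ vanishes on $[\mathfrak h,\mathfrak h]$.
The first has the form $\sum p_i\,dq_i$. Restricting to a $2g$-dimensional
subvariety of $Z\times G_0$ which dominates the orbit, we obtain
\eqref{darboux}.
\end{proof}

This covers the a.c.i.\ cases of the Euler--Arnold equations on any algebraic
Lie algebra, of the Kirchhoff equations and of the heavy rigid body,
Kowalewski's top among them, as well as a.c.i.\ natural systems with rational
potentials.

Some hypothesis on $\om$ is necessary in Theorem 2.

\begin{prop}
If $\om=L^*\Om$ for a rational map $L$ from $M$ to an orbit $\cO_\La$, then
$\om$ is exact on a dense Zariski open subset of $M$. The a.c.i.\ system
$$M=(\CC^*)^2,\qquad\om=\frac{dx\wedge dy}{xy},\qquad H=x+y+\frac1{xy}$$
does not have this property.
\end{prop}

\begin{proof}
Over a finite extension of $F$ we can write $L=\Psi\La\Psi^{-1}+O(\la^{-2})$. By
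\eqref{kk}, $\om$ is exact over that extension. Taking the trace, we see that it
is exact over $F$.

In the example, a general level curve of $H$ is a smooth cubic with three points
removed. The Hamiltonian field is dual to the regular differential of the cubic,
so the system is a.c.i. Any algebraic curve in $M$ is disjoint from some real
torus $|x|=r_1$, $|y|=r_2$: choose $r_1,r_2$ so that one monomial of its
equation dominates the sum of the others. The integral of $\om$ over this torus
is not zero. So $\om$ is not exact on the complement of any curve.
\end{proof}

Theorem 1 applies to this example, as it does to all a.c.i.\ systems. Two
questions remain open. We do not know whether exactness of $\om$ on a Zariski
open set can replace \eqref{darboux} in Theorem 2. Nor do we know whether one
Lax pair can always be polynomial on $M$, as in Theorem 1, and of
Adler--Kostant--Symes type, as in Theorem 2.

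\end{document}
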